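\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,latexsym}

\newtheorem{Prp}{\qquad Proposition}
\newtheorem{Thm}{\qquad Theorem}
\newtheorem{Lem}{\qquad Lemma}
\newtheorem{Cor}{\qquad Corollary}
\newtheorem{Rem}{\qquad Remark}
\newtheorem{Ex}{\qquad Example}
\newtheorem{Prb}{\qquad Problem}
\newtheorem{Def}{\qquad Definition}
\newcommand{\cU}{{\mathcal U}}
\newcommand{\cV}{{\mathcal V}}
\newcommand{\cF}{{\mathcal F}}
\newcommand{\cA}{{\mathcal A}}
\newcommand{\cB}{{\mathcal B}}
\newcommand{\T}{{\mathsf T}}
\newcommand{\eop}{\hfill$\Box$\medskip}

\begin{document}

\title{Completeness of the iterated Hausdorff hyperspaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine the Hausdorff uniform spaces $X$ all of whose iterated
hyperspaces $HX,H^2X,\dots$ are complete, and show that completeness of
$H^4X$ suffices. If there is no weakly compact cardinal, then $H^3X$ is
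complete if and only if $X$ is compact or a complete metrizable uniform
space. Each weakly compact cardinal yields further spaces, which we
characterize.

We also prove that a quasi-metric space has a bicomplete second hyperspace
if and only if its quasi-uniformity is a complete uniformity. For
quasi-pseudometric spaces, in contrast, bicompleteness can be lost for the
first time at any prescribed step.
\end{abstract}

\noindent{\footnotesize AMS Subject Classifications: 54E15 54B20 54E35
03E55 06A07}

\section{Introduction}

For a (quasi-)uniform space $X$ let $HX$ be the space of its nonempty
subsets with the Hausdorff (quasi-)uniformity. Two classes of complete
uniform spaces have long been known to be closed under $H$, namely the
compact spaces and the complete (pseudo)metric spaces (see e.g.
\cite[Chapter II]{IsbellBook}). In general $H$ destroys completeness. In
this article we ask what the largest class of complete spaces closed under
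$H$ is. In other words, we ask which spaces stay complete however often $H$
is applied. We also study the corresponding question about bicompleteness.

Much is known about the first step. Isbell \cite{Isbell} called a uniform
space $X$ {\em supercomplete} if $HX$ is complete, and showed that the
topologies of these spaces are exactly the paracompact ones. His work was
continued, among others, by Hohti \cite{HohtiI,HohtiII} and Burdick
\cite{Burdick}, and for uniformities with a well-ordered base by Artico,
Marconi and Pelant \cite{AM,AMP}. K\"unzi and Ryser \cite{KunziRyser}
characterized bicompleteness of the Hausdorff quasi-uniformity by a
condition on filters. K\"unzi, Romaguera and S\'anchez-Granero \cite{KRS},
whose article is our starting point, constructed its bicompletion. They
also showed that the hyperspace of the Sorgenfrey line is bicomplete, so
that one step does not force a quasi-metric to be symmetric. Iterated
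hyperspaces occur in a different context in Poljakov's theorem
\cite{Poljakov} that the topology of $H^2X$ determines the uniformity of
$X$; see \cite{KunziIter} for the quasi-uniform case.

Our main result, Theorem \ref{main}, answers the question for uniform
spaces. It contains a converse to the two classical theorems: {\em a
Hausdorff uniform space with a complete third hyperspace is compact or
metrizable, unless its weight is at least as large as some weakly compact
cardinal.} Neither ``third'' nor ``weakly compact'' can be improved. For
arbitrary weight the theorem describes all further spaces, and shows that
completeness of $H^4X$ implies that of every $H^nX$. The proof occupies
Sections 2--5. In Section 6 we answer the question for quasi-metric spaces,
where already the second hyperspace forces symmetry, and for a large class
of quasi-pseudometric spaces. In Section 7 we show that for arbitrary
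quasi-pseudometric spaces no finite number of steps is decisive.

\bigskip
We work in ZFC and follow \cite{FletcherLindgren} for quasi-uniformities
and \cite{Kanamori} for large cardinals. Spaces are nonempty, and no
separation axiom is assumed unless it is stated. For a quasi-uniform space
$(X,\cU)$ the relations
$$U_H=\{(A,B):B\subseteq U(A)\mbox{ and }A\subseteq U^{-1}(B)\}
\qquad(U\in\cU)$$
form a base for $HX$. We put $H^0X=X$, $H^{n+1}X=H(H^nX)$ and
$U_{HH}=(U_H)_H$. The map $x\mapsto\{x\}$ embeds $X$ into $HX$, and $H$
preserves subspaces and commutes with conjugation. The space $X$ is {\em
bicomplete} if the uniformity $\cU\vee\cU^{-1}$ is complete. Passing to
$T_0$-quotients at any stage does not affect (bi)completeness. Hence for
uniform spaces our results apply equally to the hyperspaces of nonempty
closed sets.

The word ``metrizable'' always refers to the uniformity, and the {\em
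weight} $w(X)$ is the least cardinality of a base of entourages. A set $A$
is {\em $V$-small} if $A\times A\subseteq V$. A set $D$ is {\em uniformly
discrete} if some entourage contains no pair of distinct points of $D$.
Covers consist of nonempty sets, so a cover of $X$ is a point of $H^2X$.

\section{Preliminaries}

A filter $\cF$ on a quasi-uniform space $(X,\cU)$ is {\em stable} if
$\bigcap_{F\in\cF}U(F)\in\cF$ for each $U\in\cU$. It is {\em doubly stable}
if it is stable for both $\cU$ and $\cU^{-1}$. A {\em double cluster point}
of $\cF$ is a cluster point for both $\tau(\cU)$ and $\tau(\cU^{-1})$. We
use two known criteria.

\medskip
{\em The Burdick-Isbell criterion} \cite{Burdick,Isbell}. A uniform space
is supercomplete if and only if each stable filter on it has a cluster
point.

\medskip
{\em The K\"unzi-Ryser condition} \cite[Proposition 8]{KunziRyser} (see
also \cite[Section 2]{KRS}). The space $HX$ is bicomplete if and only if
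$U(C)\cap U^{-1}(C)\in\cF$ whenever $U\in\cU$, $\cF$ is a doubly stable
filter on $X$, and $C$ is the set of its double cluster points.

\medskip
It follows that $X$ is bicomplete whenever $HX$ is, and that a complete
subspace of a supercomplete uniform space is supercomplete.

Until the end of Section 5 all spaces are uniform. By $Z^L$ we denote the
set of maps from $L$ to $Z$ with the uniformity of {\em uniform}
convergence. It is complete if $Z$ is. Two such maps $f,g$ are {\em
$V$-close} if $(f(\ell),g(\ell))\in V$ for all $\ell\in L$.

We need two standard observations about an infinite cardinal $\nu$. If $X$
has a dense subset $S$ with $|S|\le\nu$, then $w(X)\le2^\nu$, because the
closures of the traces of the entourages on $S\times S$ form a base. If $X$
has no dense subset of cardinality less than $\nu$, then by recursion there
are points $x_\alpha$ and symmetric entourages $V_\alpha$ such that
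\begin{equation}\label{left}
x_\beta\notin V_\alpha(x_\alpha)\quad\mbox{whenever }\beta<\alpha<\nu .
\end{equation}

\begin{Def}
A family $\cV$ of entourages is {\em dominated} by a family $\cV'$ of
entourages if each member of $\cV$ contains a member of $\cV'$. It is {\em
countably dominated} if $\cV'$ can be chosen countable. A uniform space is
{\em $\kappa$-bounded} if for each entourage $V$ it has a cover by fewer
than $\kappa$ sets that are $V$-small.
\end{Def}

By considering maximal separated sets one sees that, for infinite $\kappa$,
a space is $\kappa$-bounded exactly when it has no uniformly discrete
subset of cardinality $\kappa$.

\begin{Lem}\label{count}
Let $(V_\alpha)_{\alpha<\nu}$ be symmetric entourages of $Y$ such that
$V_\alpha\not\subseteq V_\beta^7$ whenever $\alpha<\beta$. Let $\cB$ be a
cover of $Y$ with $|\cB|\le\lambda$, where $\lambda$ is infinite. Then
there are at most $2^\lambda$ indices $\alpha$ for which all members of
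$\cB$ are $V_\alpha^3$-small.
\end{Lem}

{\em Proof.} For such an index put
$R_\alpha=\{(A,B)\in\cB^2:(A\times B)\cap V_\alpha\ne\emptyset\}$. Suppose
that $R_\alpha=R_\beta$ with $\alpha<\beta$. Any $(x,y)\in V_\alpha$ lies
in some $A\times B$ with $(A,B)\in R_\beta$, and therefore in
$V_\beta^3\circ V_\beta\circ V_\beta^3$. This is a contradiction. Hence
$\alpha\mapsto R_\alpha$ is injective. \eop

The next lemma expresses the phenomenon behind Poljakov's theorem.

\begin{Lem}\label{point}
Let $z_Y=\{\{y\}:y\in Y\}\in H^2Y$. For an entourage $V$ of $Y$ let $N_V$
be the set of all $\cA\in H^2Y$ whose members are $V$-small.

(a) If $V$ is symmetric, each cover of $Y$ by $V$-small sets lies in
$V_{HH}(z_Y)$.

(b) Each $N_V$ is a neighborhood of $z_Y$.

(c) If $\bigcap_{V\in\cV}N_V$ is a neighborhood of $z_Y$, then $\bigcap\cV$
is an entourage.
\end{Lem}

{\em Proof.} Part (a) is immediate. If $W$ is symmetric and
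$W^2\subseteq V$, then $W_{HH}(z_Y)\subseteq N_V$, which gives (b). For (c)
take a symmetric $W$ with $W_{HH}(z_Y)\subseteq N_V$ for all $V\in\cV$.
Applying (a) to the cover $\{\{x,y\}:(x,y)\in W\}$ we get
$W\subseteq\bigcap\cV$. \eop

\begin{Lem}\label{power}
Suppose that $H^3X$ is complete and that $X$ has a uniformly discrete
subset of infinite cardinality $\lambda$. Then there are subspaces
$X_0,X_1$ such that $(X_0\times X_0)\cup(X_1\times X_1)$ is an entourage of
$X$ and $(H^2X_j)^\mu$ is supercomplete for $j=0,1$ and
$1\le\mu\le2^\lambda$.
\end{Lem}

{\em Proof.} Choose disjoint sets $D_0,D_1$ of cardinality $\lambda$ and a
uniformly continuous pseudometric $\rho$ such that distinct points of
$D_0\cup D_1$ have distance at least $1$. Put
$X_j=\{x:\rho(x,D_j)\ge1/4\}$. If $\rho(x,y)<1/2$, then $\{x,y\}$ is
contained in $X_0$ or in $X_1$, since otherwise $\rho(D_0,D_1)<1$.

Fix $j$ and a family $L$ of $\mu$ nonempty subsets of $D_j$. Define
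$$\Phi:(H^2X_j)^L\to H^2X,\qquad
\Phi(f)=\{A\cup\ell:\ell\in L,\ A\in f(\ell)\}.$$
Let $V$ be a symmetric entourage on which $\rho<1/4$. For $A,A'\in HX_j$
and $\ell,\ell'\in L$ we have $(A\cup\ell,A'\cup\ell')\in V_H$ if and only
if $\ell=\ell'$ and $(A,A')\in V_H$. Thus $(\Phi(f),\Phi(g))\in V_{HH}$ if
and only if $f$ and $g$ are $V_{HH}$-close. So the injective map $\Phi$ is
a uniform embedding.

The spaces $X$, $HX$ and $H^2X$ are supercomplete. Since $X_j$ is closed in
$X$, it is supercomplete. Hence $HX_j$ is a complete subspace of $HX$, and
so it is supercomplete. Therefore $H^2X_j$ is complete. Consequently
$(H^2X_j)^L$ is isomorphic to a complete subspace of $H^2X$, and is
supercomplete. \eop

In this situation a family of entourages of $X$ is countably dominated as
soon as its traces on $X_0$ and on $X_1$ are. Indeed, suppose that $W_j$ is
an entourage of $X$ whose trace on $X_j$ lies in $V$, for $j=0,1$. Then $V$
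contains the entourage
$W_0\cap W_1\cap((X_0\times X_0)\cup(X_1\times X_1))$.

\section{The main construction}

We construct two stable filters on uniform powers, and read off countable
dominating families from their cluster points. The first is modelled on the
classical surjective inverse systems with empty limit
\cite{Henkin,Waterhouse}.

\begin{Lem}\label{code}
Let $\mu$ be infinite, let $Z^\mu$ be supercomplete, and let
$(N_i)_{i<\mu}$ be neighborhoods of a point $z\in Z$. Call $B\subseteq\mu$
{\em bounded} if $\bigcap_{i\in B}N_i$ is a neighborhood of $z$. Then $\mu$
is a countable union of bounded sets.
\end{Lem}

{\em Proof.} We may assume that $N_i\ne Z$ for all $i$. We work in the
supercomplete space $Z^{\mu\times\omega\times\mu}$. Call a point $f$ of it
a {\em code} if there are pairwise disjoint bounded sets $B_n(f)$
$(n\in\omega)$, all but finitely many of them empty, such that
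$$f(i,n,j)\notin N_i\ \mbox{ if }i,j\in B_n(f),\qquad
f(i,n,j)=z\ \mbox{ otherwise}.$$
These sets are determined by $f$. For bounded $B$ let $F_B$ be the set of
codes $f$ with $B\subseteq\bigcup_nB_n(f)$. Then $F_B\neq\emptyset$ and
$F_B\cap F_{B'}=F_{B\cup B'}$, so the sets $F_B$ generate a filter.

This filter is stable. Indeed, let $V$ be a symmetric entourage of $Z$. The
set $B_V=\{i:V(z)\subseteq N_i\}$ is bounded. Let $f\in F_{B_V}$ and let
$B$ be any bounded set. Put $B'=B\setminus\bigcup_nB_n(f)$ and choose $m$
with $B_m(f)=\emptyset$. For each $i\in B'$ there is
$y_i\in V(z)\setminus N_i$, since $i\notin B_V$. For all $i,j\in B'$ change
the value $f(i,m,j)$ from $z$ to $y_i$. The result is a member of $F_B$
that is $V$-close to $f$.

Let $h$ be a cluster point of the filter. For each $i$ choose a symmetric
entourage $V_i$ with $V_i^2(z)\subseteq N_i$, and put
$$R(i,n)=\{j:h(i,n,j)\notin V_i(z)\},\qquad C_n=\{i:i\in R(i,n)\}.$$
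If $f$ is a code that is $V_i$-close to $h$, then
$h(i,n,j)\in V_i(z)$ holds exactly when $f(i,n,j)=z$. So $R(i,n)=B_n(f)$ if
$i\in B_n(f)$, and $R(i,n)=\emptyset$ otherwise. There is such a code in
$F_{\{i\}}$. Hence each $R(i,n)$ is bounded, and each $i$ belongs to some
$C_n$. If $i,j\in C_n$, a code $f$ that is $(V_i\cap V_j)$-close to $h$
shows that $R(i,n)=B_n(f)=R(j,n)$. Thus $C_n\subseteq R(i,n)$ for any
$i\in C_n$, and $C_n$ is bounded. \eop

\begin{Prp}\label{dominated}
Suppose that $H^3X$ is complete and that $X$ has a uniformly discrete
subset of infinite cardinality $\lambda$. Then each family of at most
$2^\lambda$ entourages of $X$ is countably dominated.
\end{Prp}

{\em Proof.} It suffices to prove this for the subspaces $Y=X_0,X_1$ of
Lemma \ref{power}. Given entourages $V_i$ $(i<2^\lambda)$ of $Y$, apply
Lemma \ref{code} to the neighborhoods $N_{V_i}$ of $z_Y$ in $H^2Y$, and use
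Lemma \ref{point}(c). \eop

The second filter serves to exclude singular cardinals of countable
cofinality.

\begin{Lem}\label{singular}
Let $(H^2Y)^\omega$ be supercomplete and let
$\lambda_0\le\lambda_1\le\dots$ be infinite cardinals. Suppose that

(a) for each entourage $V$ there is $n$ such that $Y$ has a cover by at
most $\lambda_n$ sets that are $V$-small;

(b) for each $n$, each family of at most $(2^{\lambda_n})^+$ entourages is
countably dominated.

\noindent Then the uniformity of $Y$ has a countable base.
\end{Lem}

{\em Proof.} Let $K_n\subseteq H^2Y$ be the nonempty set of all covers of
$Y$ of cardinality at most $\lambda_n$. For a symmetric entourage $V$ put
$$F_V=\Big\{f\in\prod_nK_n:f(n)\in V_{HH}(z_Y)
\mbox{ for all but finitely many }n\Big\}.$$
By (a) and Lemma \ref{point}(a) these sets are nonempty, so they form a
filterbase. Let $f\in F_V$, and let $g\in F_W$ where $W\subseteq V$.
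Replacing $f(n)$ by $g(n)$ for all sufficiently large $n$ gives a member of
$F_W$ that is $(V_{HH})^2$-close to $f$. Hence the generated filter is
stable, and it has a cluster point $(\cA_n)_{n\in\omega}$. For each
symmetric $V$ this point is $V_{HH}$-close to a member of $F_V$. Therefore
$\cA_n\to z_Y$.

Let $\cV_n$ be the set of symmetric entourages $V$ with $\cA_n\in N_V$. By
Lemma \ref{point}(b) each symmetric entourage belongs to some $\cV_n$. So
it suffices to show that each family $\{V^7:V\in\cV_n\}$ is countably
dominated.

Suppose that this fails for some $n$, and put $\nu=(2^{\lambda_n})^+$. By
(b) the family is not dominated by any family of fewer than $\nu$
entourages. So we can recursively choose $V_\beta\in\cV_n$ $(\beta<\nu)$
with $V_\alpha\not\subseteq V_\beta^7$ for $\alpha<\beta$. By (b) again,
some symmetric entourage $W$ is contained in $V_\alpha$ for $\nu$ indices
$\alpha$. Since $\cA_n$ lies in the closure of $K_n$, there is
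$\cB\in K_n$ with $(\cA_n,\cB)\in W_{HH}$. Each member of $\cB$ is
contained in $W(A)$ for some $A\in\cA_n$. Hence it is $V_\alpha^3$-small
for all these $\nu$ indices, contrary to Lemma \ref{count}. \eop

Recall that $\kappa$ is {\em inaccessible} if it is regular and uncountable
and $2^\lambda<\kappa$ for all $\lambda<\kappa$.

\begin{Def}
Let $\kappa$ be an inaccessible cardinal. A uniform space is {\em of type
$\kappa$} if it is $\kappa$-bounded, each family of fewer than $\kappa$
entourages is countably dominated, and its weight is uncountable.
\end{Def}

The weight of such a space is necessarily at least $\kappa$.

\begin{Prp}\label{type}
Suppose that $H^3X$ is complete, that $X$ is not compact, and that $w(X)$
is uncountable. Then $X$ is of type $\kappa$ for some inaccessible
$\kappa$.
\end{Prp}

{\em Proof.} Let $\kappa$ be the least cardinality of a family of
entourages that is not countably dominated. Then $\omega<\kappa\le w(X)$. A
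union of fewer than $\kappa$ countably dominated families is dominated by
fewer than $\kappa$ entourages, and so is countably dominated. Hence
$\kappa$ is regular.

Let $\theta$ be the least cardinal such that $X$ has no uniformly discrete
subset of cardinality $\theta$. As $X$ is complete and not compact,
$\theta>\omega$. Proposition \ref{dominated} gives
\begin{equation}\label{limit}
2^\lambda<\kappa\quad\mbox{for all }\lambda<\theta.
\end{equation}
In particular $\theta\le\kappa$, and it remains to prove equality. Assume
that $\theta<\kappa$.

We first note that if $\theta\le\nu<\kappa$ and the cardinal $\nu$ has
uncountable cofinality, then $X$ has a dense subset of cardinality less
than $\nu$. Otherwise take $x_\alpha,V_\alpha$ as in (\ref{left}). Since
the $V_\alpha$ are countably dominated, $\nu$ of them contain a common
symmetric entourage. The corresponding points form a uniformly discrete
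set, which is impossible.

If $\theta$ has uncountable cofinality, we thus get
$w(X)\le2^\lambda<\kappa$ for some $\lambda<\theta$, a contradiction. So
$\theta$ is the supremum of an increasing sequence of infinite cardinals
$\lambda_n<\theta$.

Suppose that the sequence $(2^{\lambda_n})_n$ is constant from some index
$m$ on. Then
$2^\theta=\prod_n2^{\lambda_n}=2^{\lambda_m}<\kappa$. So the observation
above applies to $\nu=\theta^+$ and gives $w(X)\le2^\theta<\kappa$, a
contradiction.

Otherwise (\ref{limit}) yields $(2^{\lambda_n})^+<\kappa$ for all $n$.
Since $X$ is $\theta$-bounded, Lemma \ref{singular} applies to both
subspaces $X_0,X_1$ provided by Lemma \ref{power} for $\lambda=\omega$.
Hence $X$ has a countable base of entourages, again a contradiction. \eop

\section{Spaces of type $\kappa$}

In this section $\kappa$ is inaccessible. If $X$ is of type $\kappa$, then
so is $HX$, and $w(HX)=w(X)$. Indeed, given a cover of $X$ by
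$\lambda<\kappa$ sets that are $V$-small, classify the subsets of $X$
according to the members of the cover that they meet. This gives a cover of
$HX$ by at most $2^\lambda$ sets that are $V_H$-small. The remaining
assertions hold because $V\mapsto V_H$ is monotone and $X$ embeds into
$HX$.

\begin{Def}
For a cardinal $w\ge\kappa$ let $\T(\kappa,w)$ be the following form of
Tychonoff's theorem: each open cover of a topological product of $w$
nonempty discrete spaces of cardinality less than $\kappa$ has a subcover
of cardinality less than $\kappa$.
\end{Def}

Let $(S_i)_{i<w}$ be the factors. The basic open sets correspond to finite
partial choice functions. Given a set $\Gamma$ of such functions, call a
partial choice function {\em admissible} if it extends no member of
$\Gamma$. For $|J|<\kappa$ fewer than $\kappa$ members of $\Gamma$ have
their domain in $J$. So $\T(\kappa,w)$ says the following: {\em if each
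$J\subseteq w$ with $|J|<\kappa$ is the domain of an admissible function,
then so is $w$.}

\begin{Rem}\label{large}
{\rm Properties of this kind are classical (see \cite{Kanamori,MonkScott}).
The statement $\T(\kappa,\kappa)$ holds if and only if $\kappa$ is weakly
compact, that is, each tree of height $\kappa$ with levels of cardinality
less than $\kappa$ has a cofinal branch. For one direction take the levels
as the $S_i$ and the incomparable pairs as $\Gamma$. For the other consider
the tree of admissible functions whose domains are ordinals below $\kappa$.
If $\kappa$ is strongly compact, then $\T(\kappa,w)$ holds for all $w$, by
the compactness theorem for $L_{\kappa\omega}$.}
\end{Rem}

\begin{Prp}\label{suff}
If $X$ is complete and of type $\kappa$, and $\T(\kappa,w(X))$ holds, then
$X$ is supercomplete.
\end{Prp}

{\em Proof.} Let $\cF$ be a stable filter and let $(V_i)_{i<w(X)}$ be a
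base of symmetric entourages. For each $i$ choose a cover $\cA_i$ by fewer
than $\kappa$ sets that are $V_i$-small, and put
$S_i=\{V_i(A):A\in\cA_i\}$. The members of $S_i$ are $V_i^3$-small, and
each $V_i$-small set lies in one of them. Let $\Gamma$ consist of the
finite partial choice functions $s$ for which $\bigcap_is(i)$ is disjoint
from some member of $\cF$.

Let $|J|<\kappa$. By countable domination there is a uniformly continuous
pseudometric $\rho$ whose uniformity contains $V_i$ for all $i\in J$. The
filter $\cF$ is stable for $\rho$, so it has a cluster point in the
supercomplete completion of $(X,\rho)$. Hence it is contained in a
$\rho$-Cauchy filter on $X$ (compare \cite[Proposition 6]{KRS}). That
filter contains a member $s(i)$ of $S_i$ for each $i\in J$, and $s$ is
admissible.

So there is an admissible $s$ defined everywhere. Its values together with
$\cF$ generate a Cauchy filter on $X$, whose limit is a cluster point of
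$\cF$. \eop

For the converse we need large subspaces that are discrete in the
topological sense.

\begin{Lem}\label{switch}
Let $Y$ be of type $\kappa$ and have a discrete subspace $D$ of cardinality
$w\ge\kappa$. If $HY$ is supercomplete, then $\T(\kappa,w)$ holds.
\end{Lem}

{\em Proof.} In this proof $J$ and $J'$ denote subsets of $w$ of
cardinality less than $\kappa$. Let $(S_i)_{i<w}$ and $\Gamma$ be such that
each $J$ is the domain of an admissible function. Call a choice function on
$J$ {\em extendible} if it has an admissible extension to each
$J'\supseteq J$. The empty function is extendible. Moreover an extendible
function on $J$ has an extendible extension to each $J'\supseteq J$.
Indeed, it has fewer than $\kappa$ extensions to $J'$. If each of them had
no admissible extension to some larger set of cardinality less than
$\kappa$, the original function would have none to the union of these sets.

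For $x\in D$ choose a symmetric entourage $V_x$ with
$V_x^2(x)\cap D=\{x\}$. If $\omega\le\lambda<\kappa$, then among any
$\lambda^+$ points of $D$ there are $\lambda^+$ whose entourages $V_x$
contain a common entourage, by countable domination. Split $D$ into $w$
sets of cardinality $\kappa$ and apply this inside each of them. We see
that the $S_i$ can be identified with pairwise disjoint subsets of $D$ for
which there are symmetric entourages $W_i$ with
$$W_i^2(x)\cap D=\{x\}\quad\mbox{for all }x\in S_i .$$
For extendible $s$ put $A_s=D\setminus\mbox{ran}(s)\in HY$. The sets
$$F_J=\{A_s:s\mbox{ is extendible and }J\subseteq\mbox{dom}(s)\}$$
form a filterbase on $HY$.

We check that the generated filter is stable. Given a symmetric entourage
$V$, cover $D$ by fewer than $\kappa$ subsets that are $V$-small. Let $E$
be the union of those of them whose cardinality is less than $\kappa$. Then
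$|E|<\kappa$, and $|V(x)\cap D|\ge\kappa$ for $x\in D\setminus E$. Put
$J=\{i:S_i\cap E\ne\emptyset\}$. Let $s$ be extendible with
$J\subseteq\mbox{dom}(s)$, and let $J'$ be arbitrary. Choose an extendible
$t\supseteq s$ with $J'\subseteq\mbox{dom}(t)$. Then $A_t\subseteq A_s$.
Each $x\in A_s\setminus A_t$ lies outside $E$, so $V(x)$ meets $A_t$. Thus
$(A_s,A_t)\in V_H$, and $F_J\subseteq V_H(F_{J'})$ as required.

Let $A\in HY$ be a cluster point. Suppose that $s$ is extendible,
$i\in\mbox{dom}(s)$ and $(A,A_s)\in(W_i)_H$. By the choice of $W_i$, for
$x\in S_i$ the set $A$ meets $W_i(x)$ if and only if $x\in A_s$, that is,
if and only if $x\ne s(i)$. Such an $s$ exists for each $i$. Hence there is
exactly one $g(i)\in S_i$ with $A\cap W_i(g(i))=\emptyset$, and $s(i)=g(i)$
for every such $s$. For finitely many indices one $s$ can be chosen that
serves for all of them. So each finite restriction of $g$ is admissible,
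and therefore $g$ is admissible. \eop

We shall use Hajnal's free set theorem \cite{Hajnal}: if $\kappa<w$ are
infinite cardinals, and $\varphi(\beta)\subseteq w\setminus\{\beta\}$ has
cardinality less than $\kappa$ for each $\beta<w$, then there is
$M\subseteq w$ with $|M|=w$ such that $\alpha\notin\varphi(\beta)$ for all
$\alpha,\beta\in M$.

\begin{Lem}\label{discrete}
If $X$ is of type $\kappa$, then $HX$ has a discrete subspace of
cardinality $\kappa$, and $H^2X$ has a discrete subspace of cardinality
$w(X)$.
\end{Lem}

{\em Proof.} Put $w=w(X)$. Since $w\ge\kappa$ and $\kappa$ is inaccessible,
$X$ has no dense subset of cardinality less than $\kappa$. Take
$x_\alpha,V_\alpha$ as in (\ref{left}) with $\nu=\kappa$, and put
$C_\alpha=\{x_\beta:\beta\le\alpha\}$. For $\beta<\alpha$ we have
$x_\alpha\notin V_\alpha(C_\beta)$, and for $\beta>\alpha$ we have
$x_{\alpha+1}\in C_\beta\setminus V_{\alpha+1}(C_\alpha)$. So the
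neighborhood $(V_\alpha\cap V_{\alpha+1})_H(C_\alpha)$ contains no
$C_\beta$ with $\beta\neq\alpha$. This proves the first assertion, and also
the second if $w=\kappa$.

Let $w>\kappa$. Since fewer than $w$ entourages never form a base, we can
choose symmetric entourages $U_\beta$ $(\beta<w)$ with
$U_\alpha\not\subseteq U_\beta^7$ for $\alpha<\beta$. Let $\cA_\beta$ be a
cover by fewer than $\kappa$ sets that are $U_\beta$-small, and put
$$\varphi(\beta)=\{\alpha\ne\beta:
(\cA_\alpha,\cA_\beta)\in(U_\alpha)_{HH}\}.$$
If $\alpha\in\varphi(\beta)$, the members of $\cA_\beta$ are
$U_\alpha^3$-small. Hence $|\varphi(\beta)|<\kappa$ by Lemma \ref{count}.
For a set $M$ as in Hajnal's theorem, the points $\cA_\alpha$
$(\alpha\in M)$ are distinct and form a discrete subspace of $H^2X$. \eop

\section{The uniform spaces with complete iterated hyperspaces}

\begin{Thm}\label{main}
For a Hausdorff uniform space $X$ the following conditions are equivalent.

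(a) $H^nX$ is complete for every $n$.

(b) $H^4X$ is complete.

(c) $X$ is complete, and it is compact, or metrizable, or of type $\kappa$
for an inaccessible $\kappa$ such that $\T(\kappa,w(X))$ holds.

\noindent Furthermore, if $H^3X$ is complete, then $X$ is compact, or
metrizable, or of type $\kappa$ for a weakly compact cardinal
$\kappa\le w(X)$.
\end{Thm}

{\em Proof.} Assume (c). In the compact and the metrizable case (a) is
classical. In the third case every $H^nX$ is of type $\kappa$ and has
weight $w(X)$, so (a) follows from Proposition \ref{suff} by induction.
Trivially (a) implies (b).

Now let $H^3X$ be complete, so that $X$ is complete. Suppose that $X$ is
neither compact nor metrizable. By Proposition \ref{type} it is of type
$\kappa$ for some inaccessible $\kappa\le w(X)$. Since $H^2X$ is
supercomplete, Lemma \ref{discrete} allows us to apply Lemma \ref{switch}
to $Y=HX$. We obtain $\T(\kappa,\kappa)$, so $\kappa$ is weakly compact. If
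even $H^4X$ is complete, the same lemmas with $Y=H^2X$ give
$\T(\kappa,w(X))$. Hence (b) implies (c). \eop

\begin{Cor}\label{third}
Let $X$ be a Hausdorff uniform space such that no cardinal $\kappa\le w(X)$
is weakly compact. Then $H^3X$ is complete if and only if $X$ is compact,
or complete and metrizable. \eop
\end{Cor}

\begin{Cor}
There is a Hausdorff uniform space that is neither compact nor metrizable
and has all its iterated hyperspaces complete if and only if there is a
weakly compact cardinal.
\end{Cor}

{\em Proof.} Necessity follows from Corollary \ref{third}. For a weakly
compact $\kappa$ consider the familiar generalized Cantor space of all maps
$\kappa\to\{0,1\}$, with the basic entourages
$\{(x,y):x|\alpha=y|\alpha\}$, $\alpha<\kappa$ (compare \cite{AMP}). It is
complete, not compact, of type $\kappa$ and of weight $\kappa$. Now apply
Remark \ref{large} and Theorem \ref{main}. \eop

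\begin{Ex}
In Corollary \ref{third} one cannot replace $H^3X$ by $H^2X$.
\end{Ex}

{\em Proof.} Let $X$ be the uniform sum of a compact Hausdorff space $K$ of
weight $\omega_1$ and the uniformly discrete space $\omega$. It is neither
compact nor metrizable. Let $E$ be the equivalence relation whose classes
are $K$ and the singletons of $\omega$. Then $E_H$ is an entourage and an
equivalence relation on $HX$. Its classes are points or copies of $HK$, so
they are compact. A stable filter $\cF$ on $HX$ traces on the class of any
point of $\bigcap_{F\in\cF}E_H(F)$, and therefore has a cluster point.
Hence $H^2X$ is complete. \eop

\section{Applications of the K\"unzi-Ryser condition}

From now on $d$ is a quasi-pseudometric on $X$, which we may take to be
bounded, and $\cU_d$ is its quasi-uniformity. We call $d$ a {\em
quasi-metric} if $d(x,y)=0$ implies $x=y$. The quasi-uniformity of $HX$ is
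induced by
$$d(A,B)=\max\Big\{\sup_{a\in A}\inf_{b\in B}d(a,b),\
\sup_{b\in B}\inf_{a\in A}d(a,b)\Big\},$$
and we use the letter $d$ at every level. A point $c$ is a double cluster
point of a filter if and only if
$\inf_{y\in F}d(c,y)=\inf_{y\in F}d(y,c)=0$ for each member $F$. If $\cU_d$
is not a uniformity, there are points $a_n,b_n$ such that
\begin{equation}\label{asym}
d(a_n,b_n)\to0\quad\mbox{and}\quad\inf_nd(b_n,a_n)>0 .
\end{equation}

\begin{Lem}\label{tree}
Let $p_E$ $(E\subseteq\omega)$ be points of a quasi-pseudometric space $Y$.
Suppose that there are positive numbers $\varepsilon$, $\gamma_n$ and
$\delta_n$ with $\delta_n\to0$ such that

(a) $d(p_E,p_{E'})\le\delta_n$ if $E\subseteq E'$ and the two sets agree
below $n$;

(b) $d(p_E,p_{E'})\ge\varepsilon$ if $E\not\subseteq E'$;

(c) $d(p_E,p_{E'})\ge\gamma_n$ if $n\in E'\setminus E$.

\noindent Then $HY$ is not bicomplete.
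\end{Lem}

{\em Proof.} Let ${\mathcal E}_k$ consist of the sets $E$ that differ from
the set of even numbers in a finite set and satisfy
$2j\in E\Leftrightarrow2j+1\in E$ for all $j<k$. Put
$F_k=\{p_E:E\in{\mathcal E}_k\}$. If $E\in{\mathcal E}_k$, $l\ge k$ and
$I=\{n:2k\le n<2l\}$, then $E\setminus I$ and $E\cup I$ belong to
${\mathcal E}_l$. Moreover $d(p_{E\setminus I},p_E)$ and
$d(p_E,p_{E\cup I})$ are at most $\delta_{2k}$. So the decreasing sets
$F_k$ generate a doubly stable filter.

Suppose that it has a double cluster point $c$. Choose
$E_k,E_k'\in{\mathcal E}_k$ such that $d(p_{E_k},c)$ and $d(c,p_{E_k'})$
are less than $\varepsilon/2$ and tend to $0$. By (b), $E_k\subseteq E_l'$
for all $k,l$. Fix $j$ with $2j\in E_0$ and $2j+1\notin E_0'$. For $k>j$ we
get $2j+1\notin E_k$, hence $2j\notin E_k$, while $2j\in E_k'$. By (c),
$d(p_{E_k},p_{E_k'})\ge\gamma_{2j}$ for all $k>j$. But these distances tend
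to $0$. Thus the K\"unzi-Ryser condition fails. \eop

The second filter in the next proof is the one used in
\cite[Example 2]{KRS}.

\begin{Lem}\label{subseq}
Let $X$ be a quasi-metric space such that $H^2X$ is bicomplete. Then each
sequence in $X$ has a subsequence that converges for the metric
$d^s=\max\{d,d^{-1}\}$, or an injective subsequence with uniformly discrete
range.
\end{Lem}

{\em Proof.} By Ramsey's theorem and diagonalization we pass to a
subsequence $(x_n)$ for which $d(x_m,x_n)\to r$ and $d(x_n,x_m)\to r'$ as
$m\to\infty$, uniformly in $n>m$. If $r=r'=0$, it converges, since $X$ is
bicomplete. If $r,r'>0$, a tail is injective and uniformly discrete. Up to
conjugation it remains to exclude the case $r=0<r'$. In that case we may
assume that for some $\varepsilon>0$
\begin{equation}\label{rise}
d(x_n,x_m)\ge\varepsilon\ \mbox{ for }m<n,\qquad
\delta_k:=\sup_{k\le m\le n}d(x_m,x_n)\to0 .
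\end{equation}

Put $R_k=\{x_n:n\ge k\}$ and
$$F_k=\{\{x_n\}:n\in\omega\}\cup\{R_n:n\ge k\}\subseteq HX.$$
We have $d(\{x_n\},R_n)\le\delta_n$ and $d(R_n,R_l)\le\delta_n$ for
$l\ge n$. So the $F_k$ generate a doubly stable filter on $HX$. By the
K\"unzi-Ryser condition it has a double cluster point $S$ with
$d(R_n,S)<\varepsilon/2$ for some $n$. For each $m$ we have
$d(R_n,\{x_m\})\ge\varepsilon$, and so $d(S,\{x_m\})\ge\varepsilon/2$.
Therefore $\inf_{l\ge k}d(S,R_l)=0$ for each $k$. Fix $y\in S$. Then
$\liminf_md(y,x_m)=0$, and by (\ref{rise}) even $d(y,x_m)\to0$.

It follows that the sets $\{y\}\cup R_k$ generate a doubly stable filter on
$X$. Since $d$ is a quasi-metric, a double cluster point $c\ne y$ would
satisfy $\liminf_md(c,x_m)=\liminf_nd(x_n,c)=0$, contrary to (\ref{rise}).
As $HX$ is bicomplete, the K\"unzi-Ryser condition now gives
$d(x_n,y)\to0$. Together with $d(y,x_m)\to0$ this contradicts
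(\ref{rise}). \eop

\begin{Thm}\label{qm}
For a quasi-metric space $(X,d)$ the following conditions are equivalent.

(a) $H^nX$ is bicomplete for every $n$.

(b) $H^2X$ is bicomplete.

(c) $\cU_d$ is the uniformity of a complete metric.
\end{Thm}

{\em Proof.} We only have to show that (b) forces $\cU_d$ to be a
uniformity. Assume (b). We first observe that there cannot be a nonempty
set $A\subseteq X$, points $y_n$ and $\varepsilon>0$ such that
\begin{equation}\label{conf}
0<\inf_{a\in A}d(a,y_n)\to0,\qquad
d(y_n,x)\ge\varepsilon\ \mbox{ for }x\in A\cup\{y_m:m\ne n\}.
\end{equation}
Indeed, the points $p_E=A\cup\{y_n:n\in E\}$ of $HX$ would satisfy the
hypotheses of Lemma \ref{tree}, with
$\gamma_n=\min\{\varepsilon,\inf_ad(a,y_n)\}$ and
$\delta_n=\sup_{m\ge n}\inf_ad(a,y_m)$.

Next let $d(y_n,y_m)\ge\varepsilon>0$ for $n\ne m$. We claim that no point
$y$ satisfies $d(y,y_n)\to0$. Otherwise the triangle inequality gives
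$d(y_n,y)\ge\varepsilon$ for all $n$. In particular $y_n\neq y$, and
(\ref{conf}) holds with $A=\{y\}$. By conjugation no point $y$ satisfies
$d(y_n,y)\to0$ either.

Now suppose that there are $a_n,b_n$ as in (\ref{asym}). We may assume that
each of the two sequences is of one of the kinds in Lemma \ref{subseq}. If
both converge, their limits satisfy $d(a,b)=0<d(b,a)$, which is impossible.
The preceding paragraph excludes that exactly one converges. So both are
injective and uniformly discrete. Choose $\varepsilon>0$ with
$d(b_n,b_m)\ge2\varepsilon$ for $n\ne m$ and $d(b_n,a_n)\ge\varepsilon$.
After discarding finitely many terms we have $d(a_m,b_m)<\varepsilon$, and
so $d(b_n,a_m)\ge\varepsilon$ for all $n,m$. For fixed $n$ the numbers
$d(a_m,b_n)$ are therefore positive, and by the preceding paragraph no
subsequence of them tends to $0$. Hence (\ref{conf}) holds for
$A=\{a_m:m\in\omega\}$ and $y_n=b_n$, a contradiction. \eop

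\begin{Rem}
{\rm For the Sorgenfrey line $X$ the space $HX$ is bicomplete by
\cite[Example 3]{KRS}, whereas $H^2X$ is not, by Theorem \ref{qm}. So the
exponent in (b) is optimal.}
\end{Rem}

Without the $T_1$-axiom another class appears. Call a quasi-uniformity {\em
principal} if it has a smallest entourage, which is then a preorder. A
principal quasi-uniformity is bicomplete, and $H$ preserves this class.

\begin{Prp}\label{wide}
Let the quasi-pseudometric space $X$ have an infinite uniformly discrete
subset $D$, and let $H^3X$ be bicomplete. Then $\cU_d$ is principal or a
uniformity.
\end{Prp}

{\em Proof.} Suppose not. Then there are $a_n,b_n$ as in (\ref{asym}), and
there are $u_n,v_n$ with $0<d(u_n,v_n)\to0$. After rescaling, distinct
points of $D$ have distance at least $1$ in both directions. Taking limits
along a fixed free ultrafilter on $D$, put $h(x)=\lim_qd(q,x)$ and
$h^*(x)=\lim_qd(x,q)$. Conjugation interchanges $h$ and $h^*$. For $q\in D$
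and $x,y\in X$ we have
$$h(q)\ge1,\quad d(q,x)+h^*(x)\ge1,\quad h(x)+h^*(x)\ge1,\quad
h(y)\le h(x)+d(x,y).$$

We claim that, possibly after conjugation, the four sequences can be chosen
so that $h$ is bounded away from $0$ on their terms. This is clear if
$\inf h>0$ or $\inf h^*>0$. So let both infima be $0$. If $h(v_n)$ does not
tend to $0$, then along a subsequence $h(v_n)$, and hence $h(u_n)$, is
bounded away from $0$. The case that $h^*(u_n)$ does not tend to $0$ is
conjugate to this one. If both tend to $0$, choose $q_n\in D$ with
$d(u_n,q_n)+d(q_n,v_n)\to0$. These sums are positive. After passing to a
subsequence, and conjugating if necessary, we have $d(u_n,q_n)>0$ for all
$n$. Replacing $v_n$ by $q_n$ brings us back to the first case. Finally
choose new points $a_n$ with $1/2>h^*(a_n)\to0$, and $b_n\in D$ with
$d(a_n,b_n)\to0$. Then $d(b_n,a_n)$, $h(a_n)$ and $h(b_n)$ are at least
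$1/2$. This proves the claim.

Put $P_{2n}=\{a_n,b_n\}$ and $P_{2n+1}=\{u_n,v_n\}$. By the claim there is
$\eta$ with $0<\eta\le1$ such that all the sets
$G_i=\{q\in D:d(q,x)\ge\eta\mbox{ for }x\in P_i\}$ belong to the
ultrafilter. Choose pairwise distinct points $q_{ij}\in G_i\cap G_j$ and
put $L_i=\{q_{ij}:j\in\omega\}$. Let $x\in P_i$ and $y\in P_j$. If
$i\ne j$, the point $q_{ij}$ shows that
$d(L_i\cup\{x\},L_j\cup\{y\})\ge\eta$. If $i=j$, then $L_i\subseteq G_i$
gives
$$\min\{\eta,d(x,y)\}\le d(L_i\cup\{x\},L_i\cup\{y\})\le d(x,y).$$
Consequently the points
\begin{align*}
p_E={}&\{L_{2n}\cup\{a_n\},\ L_{2n+1}\cup\{u_n\}:n\notin E\}\\
&\cup\{L_{2n}\cup\{b_n\},\ L_{2n+1}\cup\{v_n\}:n\in E\}
\end{align*}
of $H^2X$ satisfy the hypotheses of Lemma \ref{tree}, with
$\varepsilon=\min\{\eta,\inf_nd(b_n,a_n)\}$,
$\gamma_n=\min\{\eta,d(u_n,v_n)\}$ and
$\delta_n=\sup_{m\ge n}\max\{d(a_m,b_m),d(u_m,v_m)\}$. So $H^3X$ is not
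bicomplete, a contradiction. \eop

Recall that $\cU_d$ fails to be hereditarily precompact exactly when there
is a sequence $(x_n)$ with $\inf_{m<n}d(x_m,x_n)>0$.

\begin{Thm}\label{qpm}
Let $(X,d)$ be a quasi-pseudometric space such that neither $\cU_d$ nor
$\cU_d^{-1}$ is hereditarily precompact. Then the following conditions are
equivalent.

(a) $H^nX$ is bicomplete for every $n$.

(b) $H^4X$ is bicomplete.

(c) $\cU_d$ is principal or a complete uniformity.
\end{Thm}

{\em Proof.} Only the implication from (b) to (c) needs proof. Choose
$\varepsilon>0$ and sequences with $d(x_m,x_n)\ge2\varepsilon$ and
$d(y_n,y_m)\ge2\varepsilon$ for $m<n$. Put $A_n=\{x_n,y_n\}$. If $m<n$ and
$d(A_m,A_n)<\varepsilon$, then $d(x_m,y_n)<\varepsilon$ and
$d(y_m,x_n)<\varepsilon$. So for $m<n<k$ the distances $d(A_m,A_n)$ and
$d(A_n,A_k)$ cannot both be less than $\varepsilon$, since that would give
$d(x_m,x_k)<2\varepsilon$. By conjugation the same holds for $d(A_n,A_m)$
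and $d(A_k,A_n)$. Ramsey's theorem now yields an infinite uniformly
discrete subset of $HX$. By Proposition \ref{wide} the quasi-uniformity of
$HX$, and hence that of the bicomplete space $X$, is principal or a
uniformity. \eop

\section{A counterexample to a general bound}

We finally show that the hypothesis of Theorem \ref{qpm} cannot be dropped,
even if $4$ is replaced by a larger number. The examples come from the
theory of well-quasi-orders, whose connection with the Hausdorff
quasi-uniformity was studied in \cite{KunziRomaguera}. For a preordered set
$(Q,\le)$ we give $HQ$ the preorder $\le_H$, again written $\le$.

Call a preordered set $Y$ a {\em tower} if it is equipped with monotone
idempotent maps $e_k:Y\to Y$ $(k\in\omega)$ such that
$y\le e_{k+1}(y)\le e_k(y)$. Write $x\le_ky$ if $x\le e_k(y)$. The
relations $\le_k$ form a decreasing sequence of preorders containing $\le$,
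and we give $Y$ the quasi-uniformity with this countable base. The maps
$A\mapsto e_k(A)$ make $HY$ a tower, whose $k$th preorder is $(\le_k)_H$.
So its quasi-uniformity is the Hausdorff quasi-uniformity.

\begin{Lem}\label{tower}
If $Y$ is a bicomplete tower and $\le$ is a well-quasi-order, then $HY$ is
bicomplete.
\end{Lem}

{\em Proof.} It suffices to find a limit of a sequence $(A_k)$ in $HY$ with
$A_k\le_kA_l\le_kA_k$ for $k\le l$. The sets
$$D_k=\{y:y\le_ka\mbox{ for some }a\in A_k\},\quad
E_k=\{y:a\le_ky\mbox{ for some }a\in A_k\}$$
decrease with $k$. The $D_k$ are lower sets of a well-quasi-order, so there
are $D$ and $k_0$ with $D_k=D$ for $k\ge k_0$. Put
$C=D\cap\bigcap_jE_j$.

Let $k\ge k_0$ and $a\in A_k$. Starting with $a_k=a$, choose $a_l\in A_l$
with $a_{l+1}\le_la_l$ for $l\ge k$. For each $j$ this sequence eventually
decreases in the well-quasi-order $\le_j$, so its terms are eventually
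$\le_j$-equivalent. By bicompleteness it has a limit $c$ in the
symmetrization of $Y$. Then $c\in\bigcap_jE_j$ and $c\le_ka$. The latter
means $c\le e_k(a)$, whence $e_k(a)\in\bigcap_jE_j$. Since $e_k(a)$ is
$\le_k$-equivalent to $a$, it also lies in $D_k=D$. So each point of $A_k$
is $\le_k$-equivalent to a point of $C$. As $C\subseteq D_k\cap E_k$, we
conclude that $C\ne\emptyset$ and $A_k\le_kC\le_kA_k$ for all $k\ge k_0$.
\eop

For $r\ge1$ and $m_0<\dots<m_r$ call $\tau=(m_1,\dots,m_r)$ a {\em shift}
of $\sigma=(m_0,\dots,m_{r-1})$. A map $f:[\omega]^r\to Q$ is {\em bad} if
$f(\sigma)\not\le f(\tau)$ whenever $\tau$ is a shift of $\sigma$. Call $Q$
{\em $r$-good} if there is no such map. An $r$-good preorder is $1$-good,
that is, a well-quasi-order, and well-orders are $r$-good for all $r$. If
$Q$ is $r$-good, then by Ramsey's theorem each $f:[\omega]^r\to Q$
satisfies $f(\sigma)\le f(\tau)$ for all shifts within some infinite subset
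of $\omega$. Hence finite products of $r$-good preorders are $r$-good.

The following facts belong to the theory of better-quasi-orders and go back
to Rado's example \cite{Rado}; compare \cite{Marcone}. We include proofs of
the form that we need.

\begin{Lem}\label{rado}
Let $r\ge1$.

(a) If $Q$ is $(r+1)$-good, then $HQ$ is $r$-good.

(b) There is an $r$-good partially ordered set $Q_r$ with an infinite
strictly increasing sequence such that $H^rQ_r$ is not well-quasi-ordered.
\end{Lem}

{\em Proof.} (a) Let $f:[\omega]^r\to HQ$ be bad. For each $(r+1)$-tuple,
with initial part $\sigma$ and final part $\tau$, either some point of
$f(\sigma)$ is below no point of $f(\tau)$, or some point of $f(\tau)$ is
above no point of $f(\sigma)$. By Ramsey's theorem we may assume that the
same alternative always holds. In either case, assigning such a point to
each $(r+1)$-tuple defines a bad map into $Q$.

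(b) Let $Q_r=[\omega]^{r+1}$. Put $s\le t$ if $s_i\le t_i$ for all $i$ and,
in addition, $s_0=t_0$ or $s_{i+1}<t_i$ for some $i<r$. This is a partial
order, and the tuples $(0,\dots,r-1,m)$, $m\ge r$, increase strictly.

Suppose that $f:[\omega]^r\to Q_r$ is bad. Since a finite power of $\omega$
is $r$-good, we may assume that $f(\sigma)_i\le f(\tau)_i$ for all $i$ and
all shifts. Badness then means that $f(\sigma)_0<f(\tau)_0$ and
$f(\tau)_i\le f(\sigma)_{i+1}$ for all $i<r$. The first condition shows
that $f(k,\dots,k+r-1)_0$ is unbounded in $k$. But for $k\ge r$ this tuple
is reached from $(0,\dots,r-1)$ by $r$ shifts, so the second condition
gives the bound $f(0,\dots,r-1)_r$. Hence $Q_r$ is $r$-good.

The identity $[\omega]^{r+1}\to Q_r$ is bad. If $k\ge1$ and
$f:[\omega]^{k+1}\to Q$ is bad, then so is the map $F:[\omega]^k\to HQ$
given by $F(\sigma)=\{f(\sigma\cup\{m\}):m>\max\sigma\}$. Indeed, for a
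shift $\tau$ of $\sigma$ the point $f(\sigma\cup\tau)\in F(\sigma)$ is
below no point of $F(\tau)$. After $r$ steps we obtain a bad sequence in
$H^rQ_r$. \eop

\begin{Thm}
For each $n\ge0$ there is a quasi-pseudometric $T_0$-space $X$ such that
$H^nX$ is bicomplete and $H^{n+1}X$ is not.
\end{Thm}

{\em Proof.} Fix $r>n$. Let $Y=Q_r\times(\omega+1)$ with the product order.
Put $e_k(q,\alpha)=(q,\alpha)$ if $\alpha<k$, and
$e_k(q,\alpha)=(q,\omega)$ otherwise. Then $Y$ is a tower. It is
bicomplete, since its symmetrization is the product of a uniformly discrete
space and the compact space $\omega+1$. As $Y$ is $r$-good, Lemma
\ref{rado}(a) shows that $H^kY$ is well-quasi-ordered for $k<r$. By Lemma
\ref{tower} and induction, $H^rY$ is bicomplete.

The space $H^rY$ contains a copy of $H^rQ_r$ with its principal
quasi-uniformity. By Lemma \ref{rado}(b) neither $H^rY$ nor its conjugate
is hereditarily precompact. It also contains a copy of $Y$, whose
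quasi-uniformity is neither principal nor a uniformity. So $H^{r+4}Y$ is
not bicomplete, by Theorem \ref{qpm}. Let $m\ge r$ be the largest number
for which $H^mY$ is bicomplete. The $T_0$-quotient of $H^{m-n}Y$ is as
required. \eop

\begin{Rem}
{\rm The tower $\omega\times(\omega+1)$, defined in the same way, is
$r$-good for all $r$. So all its iterated hyperspaces are bicomplete,
although its quasi-uniformity is not totally bounded, not principal and not
a uniformity.}
\end{Rem}

Our results leave the following two questions open.

\begin{Prb}
Can $H^4X$ be replaced by $H^3X$ in Theorem \ref{main}(b) when $w(X)$
exceeds a weakly compact cardinal?
\end{Prb}

\begin{Prb}
Must a quasi-uniform $T_1$-space of uncountable weight be a uniform space
if all its iterated hyperspaces are bicomplete?
\end{Prb}

\end{document}
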